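\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}

\begin{document}
\title{A short construction of the Fukaya classifying map}
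\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed monotone symplectic manifold, and let $|\bS|$ be the space of $\infty$-categories. Savelyev used Floer theory to map $B\Ham(M,\omega)$, naturally up to homotopy, to the component of $|\bS|$ containing the nerve of the Fukaya category of $M$. We give a short proof of this theorem. Smooth maps from a simplex to $\Ham(M,\omega)$ act on the perturbation data of a Fukaya category which has one copy of each Lagrangian at each vertex. Data taken modulo this action always extend from the boundary of a simplex to the whole simplex. Existence of the map, independence of choices, naturality and the universal case all follow from this one extension property. The only Floer theory needed is the construction of the Fukaya category of $M$ itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

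A Hamiltonian fibration $M\hookrightarrow P\to X$ is a family of symplectic manifolds, and one expects the Floer theory of its fibers to form a local system over $X$. Early evidence for this came from the Seidel representation \cite{Se97} and from Savelyev's quantum characteristic classes \cite{Sa08}. Teleman \cite{Te} conjectured that Hamiltonian group actions induce topological actions on Fukaya categories. For monotone $M$, Savelyev \cite{Sa} realized this as a map from $B\Ham(M,\omega)$ to a space of $\infty$-categories. Oh and Tanaka \cite{OT1,OT2,OT3} treated Liouville sectors, and gave a second way of passing from Savelyev's Floer theory to a map of spaces.

This paper gives a new proof of the main theorem of \cite{Sa}. It uses no result of \cite{Sa,OT1,OT2,OT3}.

\subsection{From simplices to $A_\infty$ categories}
Over a simplex a Hamiltonian fibration is trivial. We may therefore attach to the simplex an ordinary Fukaya category of $M$, with one copy of each Lagrangian at each vertex. Each face gives a full subcategory, and its inclusion is a quasi-equivalence.

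What has to be understood is a change of trivialization $g:\Delta^n\to\Ham(M,\omega)$. Given a map $u$ from a punctured disc to $\Delta^n$, the composite $g\circ u$ is a gauge transformation of Floer's equation on that disc. We include such maps $u$ among the perturbation data. This is easy to arrange, because $\Delta^n$ is convex.

A choice of data over each simplex of a semi-simplicial set $A$, compatible with faces up to gauge transformation, will be called a \emph{Floer system} $\cE$. It gives a diagram of Fukaya categories and quasi-equivalences indexed by the simplices of $A$, and so a map $c_\cE:\|A\|\to|\bS|$. Here $\bS$ is the Kan complex of $\infty$-categories and their equivalences. Write $(\bS,N\Fuk(M,\omega))$ for its component containing the $A_\infty$ nerve of the Fukaya category.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a closed monotone symplectic manifold. Every Hamiltonian fibration $M\hookrightarrow P\to X$, over a space with the homotopy type of a CW complex, determines a homotopy class of maps
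\[
cl_P:X\to|(\bS,N\Fuk(M,\omega))|
\]
with the following properties.
\begin{enumerate}
\item For every semi-simplicial set $A$ and every map $f:\|A\|\to X$, Floer systems for $f^*P$ exist, and each of them satisfies $c_\cE\simeq cl_P\circ f$.
\item For every map $f:X'\to X$ of such spaces, $cl_{f^*P}\simeq cl_P\circ f$.
\item The universal fibration gives a map
\[
cl:B\Ham(M,\omega)\to|(\bS,N\Fuk(M,\omega))|,
\]
and $[cl_P]=[cl]\circ[\widetilde{cl}_P]$, where $\widetilde{cl}_P:X\to B\Ham(M,\omega)$ classifies $P$.
\end{enumerate}
\end{theorem}

For smooth fibrations over manifolds, together with the universal fibration, this is \cite[Theorem 1.1]{Sa}. Property (1) characterizes $cl_P$, and says that it is independent of the perturbation data. In Section \ref{sec:compare} we check that $cl_P$ is the map induced by Savelyev's diagram of categories. As in \cite{Sa}, there is a consequence for homotopy groups.

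\begin{corollary}\label{cor:pi}
For $i\geq2$ there are natural homomorphisms
\[
\pi_{i-1}(\Ham(M,\omega),id)\to\pi_i(|\bS|,N\Fuk(M,\omega)).
\]
\end{corollary}

\subsection{Relation to the earlier proofs}
The idea of attaching a Fukaya category to each simplex, using maps from the universal curves to simplices, is Savelyev's. He also trivializes over a simplex in order to quote compactness and regularity. Passing directly from a diagram of equivalences to a map of spaces follows Oh and Tanaka. Comparing choices by taking several copies of each Lagrangian is Seidel's device \cite[(10a)]{Se}, and Hamiltonian gauge transformations of Floer data go back at least to \cite{Se97}. Joyce \cite{Jo} organizes the choices in a Fukaya category simplicially, and suggests as a possible application an action of the simplicial group of smooth simplices in a Lie group. Lemma \ref{lem:gauge} is in this spirit.

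The shortest earlier route known to us combines the functor of \cite{Sa} with the results of \cite{OT2}. The present proof makes three savings over it.
\begin{itemize}
\item That route rests on a system of maps from universal curves to simplices which is natural in the simplex, and which in \cite{Sa} is built by an induction on homological degrees. We ask for neither naturality nor a degree condition, and a partition of unity produces our maps.
\item That route develops Floer data for fibrations over all smooth simplices. We use only the usual data on $M$, and a formula for changing the trivialization.
\item That route needs a smooth model of $B\Ham(M,\omega)$, and a theorem comparing it with the topological one. We use continuous singular simplices of an arbitrary base, so the universal case needs no separate argument. All the smoothing is done by the elementary Lemma \ref{lem:smooth}.
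\end{itemize}
The extension to degenerate simplices, the inductive choice of strict units, and the colimit and straightening arguments of \cite{Sa} are not needed either.

\subsection{Organization}
Section \ref{sec:prelim} recalls the Fukaya category of $M$ and proves the smoothing lemma. The maps to simplices are constructed in Section \ref{sec:maps}. Section \ref{sec:data} contains the gauge action and the extension property. The diagram of categories is defined in Section \ref{sec:functor}, and Theorem \ref{thm:main} is proved in Section \ref{sec:class}. The appendix states the facts about $\infty$-categories that we use.

\section{Notations and conventions}

The manifold $M$ is closed, connected and monotone. We write $G=\Ham(M,\omega)$. With the $C^\infty$ topology this is a connected Fr\'echet Lie group (see \cite{On} for the agreement of this topology with the manifold topology). A Hamiltonian fibration is a locally trivial $M$-bundle with structure group $G$. It need not be smooth. Two trivializations of it differ by a continuous map to $G$. We take $BG$ to be a CW complex.

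$A_\infty$ categories are $\mathbb{Z}/2$-graded, linear over $\mathbb{Q}$, and cohomologically unital. Questions of size are handled by Grothendieck universes, which we suppress.

We write $\Delta^n$ for the topological simplex. A map on $\Delta^n$ is smooth if it is smooth up to the boundary. A semi-simplicial set $A$ has face maps but no degeneracies, and $\|A\|$ is its realization. Let $\Simp(A)$ be the category of simplices of $A$ and face inclusions. For a category $I$, let $|I|$ be its classifying space. Barycentric subdivision gives natural identifications
\[
\|A\|=|\Simp(A)|=|\Simp(A)^{op}|.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemann surfaces}
For $d\geq2$ let $\cS_d\to\cR_d$ be the universal family of discs with $d+1$ boundary punctures, and let $\Rbar_d$ be the usual compactification of $\cR_d$. The boundary arcs of a disc $S$ are $\partial_0S,\dots,\partial_dS$. We fix a consistent universal choice of strip-like ends \cite[(9g)]{Se}, with coordinates $(s,t)$, where $t\in[0,1]$. On each end, $t=0$ is the adjacent arc of smaller index.

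Near a point of $\partial\Rbar_d$, the discs are obtained by gluing the components of a nodal disc along their ends. The glued ends are called \emph{necks}. For small gluing parameters, gluing in several stages gives the same result as gluing all at once. We let $\cS_1$ be the strip $\mathbb{R}\times[0,1]$.

\subsection{The monotone Fukaya category}\label{sec:fuk}
This subsection recalls standard material from \cite[Sections 8--12]{Se} and \cite[Section 2]{Sh}.

A \emph{brane} is a closed, connected, oriented, monotone Lagrangian $L\subset M$ with a Spin structure, such that $\pi_1(L)\to\pi_1(M)$ is trivial. Its minimal Maslov number is at least $2$. By a Spin structure we mean an actual double cover of the oriented frame bundle, so that $G$ acts on branes by transport of structure. The count $w(L)\in\mathbb{Z}$ of Maslov index $2$ discs through a point of $L$ is invariant under this action.

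Let $\Lambda$ be a set of \emph{labels}, each label $a$ carrying a brane $L_a$. Different labels may carry the same brane. A \emph{word} is a sequence $\ba=(a_0,\dots,a_d)$ of labels, $d\geq0$, whose branes have the same value of $w$. A \emph{subword} is a nonempty subsequence. We label the arc $\partial_kS$ by $a_k$. Then each end or neck is labelled by a subword with two letters, and each component of a nodal disc is labelled by a proper subword.

\emph{Perturbation data} consist of the following choices.
\begin{itemize}
\item For $d=0$, a compatible almost complex structure $J_a$ on $M$.
\item For $d\geq1$, a fiberwise $1$-form $K$ on $\cS_d$ with values in $C^\infty(M)$, and a family $J$ of compatible almost complex structures parametrized by $\cS_d$. Along $\partial_kS$ we require that $J=J_{a_k}$, and that $K(\xi)$ vanish on $L_{a_k}$ for $\xi$ tangent to $\partial_kS$. For $d=1$ we require $K=H_t\,dt$ and $J=J_t$.
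\end{itemize}
Let $V_K$ be the $1$-form of Hamiltonian vector fields determined by $K$. Floer's equation for $v:S\to M$ is
\begin{equation}\label{eq:floer}
(dv-V_K)^{0,1}=0,\qquad v(\partial_kS)\subset L_{a_k},
\end{equation}
with $v$ converging to Hamiltonian chords on the ends.

The data are \emph{consistent} \cite[(9i)]{Se} if the following hold for $d\geq2$.
\begin{enumerate}
\item[(C1)] On each end, and on each neck near $\partial\Rbar_d$, the pair $(K,J)$ is that of the corresponding two-letter subword.
\item[(C2)] The pair $(K,J)$ extends smoothly over the nodal discs with their nodes removed. On each component it restricts to the pair of the corresponding subword.
\end{enumerate}
The data are \emph{regular} if the usual transversality conditions hold:
\begin{itemize}
\item For $d=0$, the $J_a$-discs of Maslov index $2$ and the $J_a$-spheres of Chern number $1$ are regular.
\item For $d=1$, the chords $y$ are nondegenerate and the Floer strips are regular. The spheres of Chern number $1$ are regular for the family $J_t$, and no such $J_t$-sphere passes through $y(t)$. The endpoints of chords are regular values of the evaluation maps for discs of Maslov index $2$.
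\item For $d\geq2$, the spaces of solutions of \eqref{eq:floer}, with $S$ varying in $\cR_d$, are cut out transversally.
\end{itemize}

\begin{theorem}[\cite{Se}, \cite{Sh}]\label{thm:fuk}
Regular consistent data for all words define an $A_\infty$ category with set of objects $\Lambda$. The complex $\hom(a,b)$ is the Floer complex if $w(L_a)=w(L_b)$, and is zero otherwise. The operation attached to a word is the signed count of rigid solutions of \eqref{eq:floer} for that word. Labels which carry the same brane are isomorphic in the cohomology category.
\end{theorem}

We use no local systems, so the counts are integers and define a category over $\mathbb{Q}$. We recall the reason for the last assertion, as in \cite[(10a)]{Se}. Count solutions on the disc with one output and boundary on the given brane, with $J$ moving from $J_a$ to $J_b$ along the boundary. A bubble lowers the index of the principal component by at least $2$, so no bubbling occurs in moduli spaces of dimension at most $1$. The usual gluing and deformation arguments give classes $e_{ab}$ such that $e_{bc}e_{ab}=e_{ac}$ and $e_{aa}$ is the unit.

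The standard construction of perturbation data treats one word at a time. It therefore has the following relative form.

\begin{lemma}\label{lem:KJ}
Let $W$ be a set of words which is closed under taking subwords. Regular consistent data on $W$ extend to regular consistent data on all words.
\end{lemma}

\begin{proof}
Use induction on $d$, and let $\ba\notin W$. No word of $W$ has $\ba$ as a subword, so the only constraints on the choice for $\ba$ come from its proper subwords. For $d=0$ choose $J_a$ generically. For $d=1$ choose $(H_t,J_t)$ generically, with $J_0$ and $J_1$ prescribed \cite[Section 2]{Sh}.

For $d\geq2$, the inductive step of \cite[Lemma 9.5]{Se} produces a consistent pair $(K,J)$ from the pairs of the proper subwords. It uses that the allowed values of $K$ form an affine space and those of $J$ a contractible space. Now perturb as in \cite[(9k)]{Se}. Take an open set $\Omega\subset\cS_d$ which meets every fiber and avoids the boundary arcs, the ends, and the necks near $\partial\Rbar_d$. Replace $K$ by $K+\delta K$. Here $\delta K$ ranges over a Banach space of smooth forms which vanish outside $\Omega$, vanish to infinite order over $\partial\Rbar_d$, and approximate all forms compactly supported in $\Omega$. This preserves (C1) and (C2). By unique continuation the universal moduli spaces are regular, so by the Sard--Smale theorem a generic $\delta K$ gives regular data.
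\end{proof}

\subsection{Smoothing maps to $G$}
The next lemma is a simple case of smooth approximation; compare \cite{Wo,OT2}.

\begin{lemma}\label{lem:smooth}
Let $f:\Delta^k\to G$ be continuous, and smooth on each proper face. Then $f$ is homotopic, relative to $\partial\Delta^k$, to a smooth map.
\end{lemma}

\begin{proof}
Use a chart to identify a neighborhood $U$ of the identity with a convex open set in a Fr\'echet space.

First we reduce to the case where $f$ takes values in $U$. Subdividing a homotopy from the constant map $id$ to $f$, we write $f=f_1\cdots f_m$ with each $f_j$ continuous and $U$-valued. By partitions of unity, each $f_j$ is a uniform limit of smooth $U$-valued maps. So $f$ is a limit of smooth maps in the topological group $C(\Delta^k,G)$. Choose a smooth $h$ such that $h^{-1}f$ takes values in $U$, and replace $f$ by $h^{-1}f$.

Since $U$ is convex, it now suffices to find a smooth $U$-valued map which equals $f$ on $\partial\Delta^k$. By a partition of unity, it suffices to do this near each point $p$. If $p$ is interior, take a constant map. Otherwise choose affine coordinates centered at $p$ in which the simplex is locally $\{y_1,\dots,y_l\geq0\}$. Let $\pi_I$ set $y_i$ to zero for all $i\in I$. The map
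\[
\sum_{\emptyset\neq I\subset\{1,\dots,l\}}(-1)^{|I|+1}f\circ\pi_I
\]
is smooth. On $\{y_i=0\}$ its terms cancel in pairs, except for the term $I=\{i\}$, which is $f$. Its value at $p$ is $f(p)$, so it is $U$-valued near $p$.
\end{proof}

\section{Maps from the universal curve to $\Delta^n$}\label{sec:maps}

From now on a label is a pair $a=(x_a,L_a)$, where $x_a$ is a vertex of $\Delta^n$ and $L_a$ is a brane. For a word $\ba$, let $\Delta_\ba$ be the face spanned by its vertices. Put
\[
u_{(a)}=x_a,\qquad u_{(a,b)}(s,t)=(1-t)x_a+tx_b.
\]

\begin{definition}
Smooth maps $u_\ba:\cS_d\to\Delta_\ba$, one for each word with $d\geq2$, are \emph{consistent} if the following hold.
\begin{enumerate}
\item[(U1)] On $\partial_kS$ the map $u_\ba$ is constant, with value $x_{a_k}$.
\item[(U2)] On each end, $u_\ba$ is the map of the corresponding two-letter subword.
\item[(U3)] Near each point of $\partial\Rbar_d$, the map $u_\ba$ is obtained by gluing the maps of the subwords which label the components of that nodal disc.
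\end{enumerate}
\end{definition}

The gluing in (U3) makes sense by (U2). Note that consistent maps satisfy the analogues of (C1) and (C2).

\begin{lemma}\label{lem:u}
Let $W$ be a set of words which is closed under taking subwords. Consistent maps on $W$ extend to consistent maps on all words.
\end{lemma}

\begin{proof}
Use induction on $d$, and let $\ba\notin W$. The face $\Delta_\ba$ is convex, and (U1)--(U3) are preserved by convex combinations whose coefficients are smooth functions on $\Rbar_d$. By a partition of unity, it is enough to construct $u_\ba$ over a neighborhood of each $r\in\Rbar_d$.

If $r$ is a boundary point, glue the maps of the components. The result satisfies (U1) and (U2). It satisfies (U3) at all nearby boundary points, because gluing can be done in stages and the maps of the components themselves satisfy (U3).

If $r$ is an interior point, only (U1) and (U2) matter. They prescribe the map on a closed subset of $\cS_d$. The prescribed values extend to a smooth $\Delta_\ba$-valued map near each point; at the edge of an end, extend the function $t$. A partition of unity on $\cS_d$ combines these extensions.
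\end{proof}

\section{Auxiliary data}\label{sec:data}

\subsection{The gauge action}
An \emph{$n$-datum} $\cD$ consists of regular consistent perturbation data, together with consistent maps $u_\ba$, for all words over $\Delta^n$. Let $F(\cD)$ be the category given by Theorem \ref{thm:fuk}. It does not depend on the maps $u_\ba$. For $n=0$ it is the Fukaya category $\Fuk(M,\omega)$.

If $\tau$ is a face of $\Delta^n$, the words with vertices in $\tau$ give a datum $\cD|_\tau$ on $\tau$. The category $F(\cD|_\tau)$ is a full subcategory of $F(\cD)$, and every brane occurs in it. By Theorem \ref{thm:fuk},
\begin{equation}\label{eq:qe}
F(\cD|_\tau)\subset F(\cD)\quad\text{is a quasi-equivalence.}
\end{equation}

Let $G_n$ be the group of smooth maps $g:\Delta^n\to G$. It acts on labels by $g(x,L)=(x,g(x)L)$. Given $g$, $\cD$ and a word $\ba$, put $h=g\circ u_\ba$. The fiberwise derivative $dh\circ h^{-1}$ is a $1$-form with values in Hamiltonian vector fields. Let $\eta_h$ be its Hamiltonian, normalized to have mean zero on $M$. Define $g\cD$ by giving the word $g\ba$ the data
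\begin{equation}\label{eq:gauge}
u'=u_\ba,\qquad K'=K\circ h^{-1}+\eta_h,\qquad J'=h_*J.
\end{equation}
For a one-letter word this means $J'_{ga}=g(x_a)_*J_a$.

\begin{lemma}\label{lem:gauge}
Formula \eqref{eq:gauge} defines an action of $G_n$ on $n$-data. There are strict isomorphisms $g_*:F(\cD)\to F(g\cD)$ satisfying $(g'g)_*=g'_*g_*$. The action and these isomorphisms commute with restriction to faces.
\end{lemma}

\begin{proof}
By (U1), $h$ is constant along $\partial_kS$, so $\eta_h$ vanishes on vectors tangent to this arc. Hence $(K',J')$ satisfies the boundary conditions for $g\ba$. For $d=1$, $h$ depends only on $t$, so $(K',J')$ has the required form. By (U2) and (U3), $h$ satisfies the analogues of (C1) and (C2), so the new data are consistent. The chain rule gives $\eta_{h'h}=\eta_{h'}+\eta_h\circ h'^{-1}$, which is the group law.

For $v:S\to M$ put $v'(z)=h(z)(v(z))$. Since $V_{K'}=h_*V_K+dh\circ h^{-1}$, we have
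\[
dv'-V_{K'}=h_*(dv-V_K).
\]
Also $h_*$ is complex linear from $J$ to $J'$, and $h$ is independent of $s$ on the ends. Thus $v\mapsto v'$ identifies chords, and identifies the two equations \eqref{eq:floer} as sections of Banach bundles, with $S$ allowed to vary. Discs on $L_a$ and $J_t$-spheres are moved by the single symplectomorphisms $g(x_a)$ and $h(t)$, just as the points of the chords are. So all the regularity conditions are preserved, and the moduli spaces are identified.

Degrees, orientation lines of chords, and orientations of moduli spaces depend only on the pulled back tangent bundles, the linearized flows and operators on them, and the oriented Spin boundary conditions \cite[Sections 11, 12]{Se}. The differential of $h(z)$ carries these for $v$ isomorphically to those for $v'$. The induced isomorphisms of orientation lines therefore match the signed counts, and define $g_*$. They compose correctly by the chain rule.

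Finally, $u_\ba$ takes values in $\Delta_\ba$. So for a word in a face, everything above depends only on the restriction of $g$ to that face.
\end{proof}

\subsection{Filling a simplex}
Let $Q\to\Delta^n$ be a Hamiltonian fibration. The group $G_n$ acts on pairs $(\theta,\cD)$, where $\theta:Q\to\Delta^n\times M$ is a continuous trivialization and $\cD$ is an $n$-datum, by $g(\theta,\cD)=(g\theta,g\cD)$.

\begin{definition}
A \emph{Floer structure} on $Q$ is an orbit of this action. A trivialization is \emph{adapted} to the structure if it occurs in the orbit.
\end{definition}

The action on trivializations is free, so each adapted $\theta$ occurs with exactly one $\cD$. By Lemma \ref{lem:gauge}, a Floer structure restricts to a Floer structure on each face. The following is the main step of the proof.

\begin{proposition}\label{prop:fill}
Suppose that Floer structures are given over all proper faces of $\Delta^n$, compatibly with restriction. Then they are the restrictions of a Floer structure on $Q$.
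\end{proposition}

\begin{proof}
We first find a trivialization $\theta$ of $Q$ which is adapted on every proper face. Start with any trivialization. Suppose that it is adapted on all faces of dimension less than $k$, where $k<n$. On a $k$-face $\tau$ write $\theta|_\tau=f\theta_\tau$, with $\theta_\tau$ adapted and $f:\tau\to G$ continuous. On each proper face of $\tau$ both trivializations are adapted, so $f$ is smooth there. By Lemma \ref{lem:smooth}, $\theta|_\tau$ is homotopic relative to $\partial\tau$ to an adapted trivialization. These homotopies fit together on the $k$-skeleton, and extend over $\Delta^n$ by the homotopy extension property. Induction on $k$ gives $\theta$.

The structure on each proper face $\tau$ now has a unique representative $(\theta|_\tau,\cD_\tau)$. By uniqueness, the $\cD_\tau$ agree on common faces. So they give regular consistent data, and consistent maps, on the set $W$ of words which omit at least one vertex. This set is closed under taking subwords. Lemmas \ref{lem:KJ} and \ref{lem:u} extend these choices to an $n$-datum $\cD$. The orbit of $(\theta,\cD)$ is the required structure.
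\end{proof}

\subsection{Floer systems}
Let $A$ be a semi-simplicial set and $P\to\|A\|$ a Hamiltonian fibration. A \emph{Floer system} $\cE$ for $P$ assigns to each $n$-simplex of $A$ a Floer structure on the pull-back of $P$ to $\Delta^n$, compatibly with restriction to faces. Floer systems pull back along maps of semi-simplicial sets. Induction over skeleta, using Proposition \ref{prop:fill}, gives the following.

\begin{corollary}\label{cor:extend}
A Floer system over a subcomplex of $A$, possibly empty, extends over $A$. \qed
\end{corollary}

\section{The functor $F$}\label{sec:functor}

\subsection{The diagram of Fukaya categories}
Let $\cE$ be a Floer system. For each simplex $\sigma$ choose a representative $(\theta_\sigma,\cD_\sigma)$, and put $F(\sigma)=F(\cD_\sigma)$. For a face inclusion $\tau\to\sigma$ there is a unique smooth $g$ with $(\theta_\sigma,\cD_\sigma)|_\tau=g(\theta_\tau,\cD_\tau)$. We assign to the inclusion the composite
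\[
F(\tau)\xrightarrow{\ g_*\ }F(\cD_\sigma|_\tau)\subset F(\sigma).
\]
By Lemma \ref{lem:gauge} and the uniqueness of $g$, this is a functor $F$ from $\Simp(A)$ to $A_\infty$ categories. Other representatives give an isomorphic functor. By \eqref{eq:qe}, every arrow is sent to a quasi-equivalence.

\subsection{Strict units}
The nerve requires strict units, and the Yoneda embedding supplies them without any choices. For an $A_\infty$ category $\cC$, consider the dg category of cohomologically unital right $\cC$-modules. Let $Y\cC$ be its full subcategory of modules which are isomorphic, in the cohomology category, to Yoneda modules. We recall the following from \cite[Sections 1, 2]{Se}.
\begin{itemize}
\item The Yoneda functor $\ell:\cC\to Y\cC$ is a quasi-equivalence \cite[Corollary 2.13]{Se}. It is strictly unital if $\cC$ is.
\item Pull-back of modules along $\Phi:\cC\to\cC'$ is a dg functor $\Phi^*$, and $(\Psi\Phi)^*=\Phi^*\Psi^*$.
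\item If $\Phi$ is a quasi-equivalence, then $\Phi^*\circ\ell\circ\Phi$ is naturally quasi-isomorphic to $\ell$. If $\Phi$ is the inclusion of a full subcategory, the two are equal.
\end{itemize}
It follows that a quasi-equivalence $\Phi$ induces a dg quasi-equivalence $\Phi^*:Y\cC'\to Y\cC$. So $NY$ is a contravariant functor taking quasi-equivalences to equivalences of $\infty$-categories, by (A2) of the appendix.

The nerve $N\Fuk(M,\omega)$ is by definition the nerve of a strictly unital model of the Fukaya category. Such a model $\Phi:\cC\to\cC^u$ exists by \cite[Lemma 2.1]{Se}. The equivalences
\[
N\cC^u\xrightarrow{\ \ell\ }NY\cC^u\xrightarrow{\ \Phi^*\ }NY\cC
\]
identify $N\Fuk(M,\omega)$ with $NY\Fuk(M,\omega)$.

\section{The classifying map}\label{sec:class}

\subsection{The map of a Floer system}
The functor $NYF$ on $\Simp(A)^{op}$ sends every arrow to an equivalence of $\infty$-categories. By (A1) it induces a map
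\[
c_\cE:\|A\|=|\Simp(A)^{op}|\to|\bS|.
\]
For a map $\phi:A'\to A$ of semi-simplicial sets, using the pulled back representatives, we have
\begin{equation}\label{eq:pull}
c_{\phi^*\cE}=c_\cE\circ\|\phi\|.
\end{equation}

\begin{lemma}\label{lem:indep}
The homotopy class of $c_\cE$ does not depend on $\cE$. Its image lies in the component of $N\Fuk(M,\omega)$.
\end{lemma}

\begin{proof}
The usual subdivision of prisms makes $\|A\|\times[0,1]$ the realization of a semi-simplicial set, with a copy of $A$ at each end. Place two given Floer systems on these copies, and extend them to a Floer system for $P\times[0,1]$ by Corollary \ref{cor:extend}. By \eqref{eq:pull}, the map of the extension is the required homotopy.

Each vertex of $A$ is sent to $NY\Fuk(M,\omega)$ for some choice of $0$-datum. By the first assertion, applied to a point, all these choices give the same component.
\end{proof}

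\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:pi}}
Let $\Sing X$ be the semi-simplicial set of continuous singular simplices. The evaluation map $\epsilon:\|\Sing X\|\to X$ is a weak equivalence \cite[Section 1]{ER}, and hence a homotopy equivalence. By Corollary \ref{cor:extend} there is a Floer system $\cE_0$ for $\epsilon^*P$. Define $cl_P$ by
\[
cl_P\circ\epsilon\simeq c_{\cE_0}.
\]

A map $f:\|A\|\to X$ factors as $\epsilon\circ\|\phi\|$, where $\phi:A\to\Sing X$ sends each simplex to the restriction of $f$ to it. Floer systems $\cE$ for $f^*P$ exist by Corollary \ref{cor:extend}. Lemma \ref{lem:indep} and \eqref{eq:pull} give
\[
c_\cE\simeq c_{\phi^*\cE_0}=c_{\cE_0}\circ\|\phi\|\simeq cl_P\circ f.
\]
This proves (1). For (2), apply (1) to the composite $\|\Sing X'\|\to X'\to X$. For (3), apply (2) to $\widetilde{cl}_P$, along which the universal fibration pulls back to $P$. This proves the theorem.

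For the corollary, fix the $0$-datum defining $\Fuk(M,\omega)$, and prescribe it over the base point of $BG$. Then $cl$ is a based map, and it induces homomorphisms on $\pi_i(BG)=\pi_{i-1}(G)$.

These do not depend on the remaining choices. In the proof of Lemma \ref{lem:indep}, prescribe the datum on the edge over the base point as follows. Take any consistent maps $u$, and give each word the perturbation data of the word obtained by forgetting its vertices. Forgetting vertices is then a quasi-equivalence from the category of this edge to $\Fuk(M,\omega)$, and it is the identity on both ends. So the loop traced by the base point during the homotopy is contractible. \qed

\subsection{Comparison with Savelyev's diagram}\label{sec:compare}
This subsection is not needed for Theorem \ref{thm:main}.

Let $P\to X$ be smooth. Read with the conventions of \cite{Sh}, on which they are modelled, the perturbation data of \cite{Sa} form a Floer system on the semi-simplicial set of smooth collared simplices of $X$. Indeed, the maps to simplices used there satisfy (U1)--(U3). In a smooth trivialization the Hamiltonian connections used there become forms $K$, and they transform by \eqref{eq:gauge}, up to constants which do not affect \eqref{eq:floer}. The functor of \cite{Sa}, restricted to face inclusions, is then our $F$.

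Savelyev uses a covariant strictly unital replacement of $F$, where we use $Y$. By the next proposition and Theorem \ref{thm:main}(1), his diagram induces $cl_P$.

\begin{proposition}
Let $\cE$ be a Floer system. Let $F\to F^u$ be a natural quasi-equivalence, where $F^u$ takes values in strictly unital categories and strict, unital, fully faithful embeddings. Then the map $\|A\|\to|\bS|$ induced by $NF^u$ is homotopic to $c_\cE$.
\end{proposition}

\begin{proof}
Pull-back is a natural quasi-equivalence $YF^u\to YF$, so $c_\cE$ is also induced by $NYF^u$. Replacing $F^u$ by an isomorphic functor, we may assume that its arrows are the identity on morphism complexes. To do so, name each complex by the smallest face containing its two labels.

Let $T$ be the twisted arrow category of $\Simp(A)$. Its objects are the arrows $\tau\to\sigma$. A morphism from $\tau\to\sigma$ to $\tau'\to\sigma'$ is a factorization $\tau\to\tau'\to\sigma'\to\sigma$. There are projections $p:T\to\Simp(A)$ and $q:T\to\Simp(A)^{op}$, recording $\tau$ and $\sigma$. Both $|p|$ and $|q|$ are linearly homotopic to the edgewise subdivision homeomorphism $|T|\cong\|A\|$ of \cite[Appendix 1]{Sg}. The composites
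\[
F^u(\tau)\to F^u(\sigma)\xrightarrow{\ \ell\ }YF^u(\sigma)
\]
are strictly unital quasi-equivalences. They form a natural transformation $F^u\circ p\to YF^u\circ q$, because $\Phi^*\circ\ell\circ\Phi=\ell$ for inclusions. Apply $N$ and (A1).
\end{proof}

\begin{remark}
Pulling back the universal fibration of \cite[Section 3.3.2]{HTT} along $cl_P$ gives a categorical fibration over the singular complex of $X$, with fiber $N\Fuk(M,\omega)$. It is well defined up to equivalence and natural in $P$, and it serves as the global Fukaya category of $P$. We neither use nor reprove the description of such a fibration as a strict colimit in \cite{Sa}.
\end{remark}

\appendix
\section{$\infty$-categories and the nerve}

(A1) The $\infty$-category $\mathcal{C}at_\infty$ is the coherent nerve of a simplicial category \cite[Definition 3.0.0.1]{HTT}. The objects of this simplicial category are the quasi-categories, and the vertices of its mapping spaces are the simplicial maps. By definition, $\bS$ is the maximal Kan subcomplex of $\mathcal{C}at_\infty$. An ordinary functor from a category $I$ to quasi-categories therefore maps the nerve of $I$ to $\mathcal{C}at_\infty$. If it sends all arrows to equivalences, we obtain a map $|I|\to|\bS|$. Applying this to $I\times[1]$ shows that a natural equivalence between two such functors induces a homotopy.

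(A2) We regard $\mathbb{Z}/2$-graded complexes as $2$-periodic complexes. The nerve $N$ is a functor from strictly unital $A_\infty$ categories and functors to quasi-categories, and on dg categories it is the dg nerve \cite{Fa}. It sends quasi-equivalences to equivalences. For dg categories this follows from \cite[Proposition 1.3.1.20]{HA}, since every dg category is fibrant. This is the only case needed to construct $cl_P$. The general case is the main theorem of \cite{Or}. We use it only to identify the target component and in Section \ref{sec:compare}.

\end{document}
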